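# Hamilton cycles in digraphs below Woodall's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodall proved that a digraph of order $n$ is Hamiltonian if $d^+(x)+d^-(y)\ge n$ for every non-arc $xy$. Zhang, Zhang and Wen determined the exceptions when the bound is lowered to $n-1$. We lower it to $n-k$ for every $k$ up to a constant fraction of $n$, and show that such a digraph is non-Hamiltonian exactly when it has an explicit obstruction concerning linear forests with $O(k)$ arcs. For the bound $n-2$ and large $n$, the exceptions are the spanning subdigraphs of six families. We also show that Hamiltonicity under the bound $n-k$ can be decided in time $2^{O(k)}n^{O(1)}$.

## 1. Introduction

Digraphs have no loops or parallel arcs, but may have 2-cycles. Paths and cycles are directed. Throughout, $D$ has vertex set $V$ and order $n$. A vertex $x$ *misses* $y$ if $x\ne y$ and $xy$ is not an arc. Put
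$$\sigma(D)=\min\{d^+(x)+d^-(y): x\text{ misses }y\},$$
with $\sigma(D)=\infty$ if $D$ is complete.

### Known results

Woodall [12] proved that $\sigma(D)\ge n$ forces a Hamilton cycle. Zhang, Zhang and Wen [13] showed that the non-Hamiltonian digraphs with $\sigma(D)\ge n-1$ form three families and one sporadic digraph. To my knowledge, this is the strongest previous classification under a hypothesis on $\sigma$ alone.

Thomassen [11] had earlier treated minimum semidegree $(n-1)/2$. Darbinyan [2] treated a special case of $\sigma(D)\ge n-2$: even order, minimum semidegree at least $n/2-1$, and minimum total degree at least $n-1$.

More is known for undirected graphs. Häggkvist [4] studied the structure of non-Hamiltonian graphs of minimum degree at least $n/2-k$. Jansen, Kozma and Nederlof [6] decided Hamiltonicity for this minimum degree in time $2^{O(k)}n^{O(1)}$. Directed analogues are asked about in [3, Open Question 3].

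### New results

A *linear forest* is a set of arcs forming vertex-disjoint paths, and its *size* is its number of arcs. For $X,Y\subseteq V$, not necessarily disjoint, let $D[X,Y]$ be the spanning subdigraph formed by the arcs with tail in $X$ and head in $Y$.

**Definition.** The *excess* of a pair $(X,Y)$ is $r=|X|+|Y|-n$. The pair is *deficient* if $1\le r<n$ and $D[X,Y]$ has no linear forest of size $r$.

**Definition.** Let $(A,B,C)$ be a partition of $V$ with $|B|,|C|\ge2$, where $A$ may be empty. Put $H=D[A\cup B,A\cup C]$. The partition is *blocked* if neither of the following exists:

- **(L1)** a linear forest of size $|A|$ in $H$ that contains a path from $B$ to $C$;
- **(L2)** a path from $B$ to $C$ whose set of interior vertices is $A$, together with an arc of $D$ from $C$ to $B$ that is vertex-disjoint from the path.

For $A=\emptyset$, being blocked means that no two disjoint arcs cross between $B$ and $C$ in opposite directions. This is the failure of "strong well-connectedness" in the sense of Lo, Patel and Yıldız [9].

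**Theorem 1.** *There is an absolute constant $\lambda$ with the following property. Let $k\ge1$ be an integer, let $n\ge\lambda k$, and let $\sigma(D)\ge n-k$. Then $D$ is non-Hamiltonian if and only if it has at least one of:*

- **(a)** *a deficient pair of excess at most $k$;*
- **(b)** *a blocked partition with $|A|\le\max\{k-2,0\}$;*
- **(c)** *a deficient pair $(Z,V)$ or $(V,Z)$ with $|Z|\le60k$.*

*For $k\le2$, alternative (c) can be omitted.*

For $k=2$ this gives an explicit list. Define the following families of digraphs of order $n$.

- $\mathcal E_1$: take disjoint $S,T\subseteq V$ with $|T|=|S|+1$, and include all arcs except those from $V\setminus S$ to $T$.
- $\mathcal E_2$: for $n=2s+2$, take the join $K_s\vee(sK_1\cup K_2)$ and replace each edge by a 2-cycle.

For the other four families, start with disjoint complete digraphs on sets $B$ and $C$. Choose distinct $b,b'\in B$ and distinct $c,c'\in C$, and add:

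- $\mathcal E_3$: all arcs from $C$ to $B$;
- $\mathcal E_4$: all arcs in both directions between $b$ and $C$;
- $\mathcal E_5$: the arc $bc$, all arcs from $c$ to $B$, and all arcs from $C$ to $b$;
- $\mathcal E_6$: the arcs $bc,\ cb',\ b'c',\ c'b$.

Every member of these families satisfies $\sigma\ge n-2$.

**Theorem 2.** *Let $n\ge2\lambda$ and $\sigma(D)\ge n-2$. Then $D$ is non-Hamiltonian if and only if $D$ or its converse is a spanning subdigraph of a member of $\mathcal E_1\cup\dots\cup\mathcal E_6$.*

For large $n$, this lowers the bound of [13] and removes the total-degree hypothesis from [2]. The next result has no restriction on the order.

**Theorem 3.** *For all $n$ and $k\ge1$, Hamiltonicity of digraphs with $\sigma(D)\ge n-k$ can be decided deterministically in time $2^{O(k)}n^{O(1)}$.*

By the correspondence used in [13], these theorems also apply to Hamilton cycles through a given perfect matching in a bipartite graph of order $2n$. The hypothesis becomes $d(w)+d(b)\ge n+2-k$ for nonadjacent vertices on opposite sides, which is $k$ below the bound of Las Vergnas [8].

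The constant $\lambda$ is large and I do not compute it. In particular, Theorem 2 does not list the sporadic exceptions of small order.

The proof first finds an obstruction involving at most $n/100$ arcs and then shrinks it. The first step uses robust expansion [7], together with the idea of splitting a non-expander into two blocks and balancing them by paths, as in [9]. The second step uses exchange arguments, including a form of the expansion lemma from kernelization [10].

## 2. Preliminaries

We regard linear forests as spanning, so an uncovered vertex is a trivial path. A *start* of a linear forest $F$ is a vertex with no entering arc in $F$, and an *end* is a vertex with no leaving arc. We write $\operatorname{hd}(F)$ for the set of heads of arcs of $F$. Our definitions are invariant under reversing all arcs, provided we interchange $X$ with $Y$ and $B$ with $C$.

**Monotonicity.** If $(X,Y)$ is deficient, then so is every pair $(X',Y')\ne(V,V)$ with $X\subseteq X'$ and $Y\subseteq Y'$. Indeed, adding a vertex to one side raises the excess by one, and raises the maximum size of a linear forest by at most one.

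**A degree inequality.** Suppose $\sigma(D)\ge n-k$. Let $(X,Y)$ have excess $r$, and put $H=D[X,Y]$. If $x\in X$ misses $y\in Y$, then
$$d_H^+(x)+d_H^-(y)\ \ge\ r-k+\mathbf 1_{x\notin Y}+\mathbf 1_{y\notin X}.\tag{1}$$
This follows by adding $d^+(x)\le d_H^+(x)+n-|Y|-\mathbf 1_{x\notin Y}$ to the corresponding bound for $d^-(y)$.

Call a blocked partition *reduced* if either $A=\emptyset$, or there are $x\in B$ and $y\in C$ with $N^+(x)\subseteq B$ and $N^-(y)\subseteq C$. By (1), when $\sigma(D)\ge n-k$ a reduced blocked partition satisfies (b).

**Lemma 4.** *If $n\ge5$ and $D$ has a deficient pair or a blocked partition, then $D$ is non-Hamiltonian.*

*Proof.* Suppose $D$ has a Hamilton cycle, and let $(X,Y)$ have excess $r$ with $0\le r<n$. Exactly $|X|$ arcs of the cycle have their tail in $X$, and at most $n-|Y|$ of these have their head outside $Y$. So at least $r$ arcs of the cycle lie in $D[X,Y]$, and any $r$ of them form a linear forest. Thus no pair is deficient.

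Now let $(A,B,C)$ be a partition with $|B|,|C|\ge2$. Suppose first that $A\neq\emptyset$. Take a shortest subpath of the cycle from $B$ to $C$. Its interior lies in $A$. If it has at most $|A|$ arcs, the preceding count extends it to a forest as in (L1). Otherwise its interior is $A$, and the cycle has no arc from $B$ to $C$. The rest of the cycle then runs through all of $C$ and then all of $B$, which gives (L2).

If $A=\emptyset$, cut the cycle into maximal segments inside $B$ or inside $C$. If some segment has at least two vertices, the arcs entering and leaving it give (L2). Otherwise the cycle alternates between $B$ and $C$, and its first and fourth arcs give (L2). ∎

The next lemma is our tool for extending linear forests.

**Lemma 5.** *Let $F$ be a linear forest in $D$, where $n\ge 2$. Let $P$ be a set of $m\ge1$ ends and $Q$ a set of $m$ starts. Suppose each vertex of $P$ misses fewer than $m/4$ vertices of $Q$, and each vertex of $Q$ is missed by fewer than $m/4$ vertices of $P$.*

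1. *If some path of $F$ starts in $Q$ and ends outside $P$, then $F$ extends to a linear forest by adding $m$ arcs from $P$ to $Q$.*
2. *If $P$ contains all ends and $Q$ contains all starts, then $D$ is Hamiltonian.*

*Proof.* Temporarily add a loop at every vertex. By Hall's theorem there is a bijection $\pi:P\to Q$ such that $M=\{p\pi(p):p\in P\}$ consists of arcs. Then $F\cup M$ is a disjoint union of paths and cycles. Choose $\pi$ to minimize the number of cycles.

Call $p,p'\in P$ *partners* if $p\pi(p')$ and $p'\pi(p)$ are both arcs. Every $p$ has more than $m/2$ partners, counting itself. If $p$ lies on a cycle, then all its partners lie on that cycle. Otherwise, exchanging $\pi(p)$ and $\pi(p')$ would merge the cycle into another component.

Every cycle meets $P$, so it contains more than $m/2$ vertices of $P$. It therefore contains a partner of every vertex of $P$. Hence any cycle of $F\cup M$ contains all of $P$, and so all of $Q$.

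In case 1, the specified path cannot lie on a cycle. So there are no cycles, and in particular no loops. In case 2, every component is a cycle, so $F\cup M$ is a Hamilton cycle. ∎

For $t\ge1$, call a pair $(P^*,Q^*)$ of nonempty sets *$t$-dense* if:

- every vertex of $P^*$ has at least $10t$ out-neighbours in $Q^*$, and every vertex of $Q^*$ has at least $10t$ in-neighbours in $P^*$;
- at most $t$ vertices of $P^*$ miss more than $t$ vertices of $Q^*$, and at most $t$ vertices of $Q^*$ are missed by more than $t$ vertices of $P^*$.

The vertices singled out in the second condition are *exceptional* on their side.

**Lemma 6.** *Lemma 5 remains true if its degree hypothesis is replaced by the following: $P$ and $Q$ arise from a $t$-dense pair by deleting at most $t$ vertices from each side.*

*Proof.* While an exceptional vertex remains in $P$ or $Q$, we add to $F$ an arc $pq$ from $P$ to $Q$ that uses this vertex on that side. We then delete $p$ from $P$ and $q$ from $Q$. There are at most $2t$ steps, and at each step there are at least $7t$ choices. At most one choice closes a cycle, and we avoid it.

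In case 1 we must also retain a path that starts in $Q$ and ends outside $P$. Since $|P|=|Q|$, there are as many paths of this kind as there are paths that start outside $Q$ and end in $P$. A step destroys all paths of the first kind only if there is exactly one path of each kind and the new arc joins them. This excludes at most one more choice.

At the end $|P|=|Q|\ge7t$, and every remaining vertex misses, or is missed by, at most $t$ vertices of the other side. Lemma 5 now applies. ∎

## 3. Shrinking a blocked partition

**Lemma 7.** *Let $(A,B,C)$ be blocked, and put $H=D[A\cup B,A\cup C]$. Suppose that $(A\cup B,A\cup C)$ is not deficient and that $|C|>|A|$. Suppose also that either $|B|>|A|$, or some $I\subseteq B$ has $|N_H^+(I)|<|I|$. Then $D$ has a reduced blocked partition.*

*Proof.* We may assume $r=|A|\ge1$. Note that no arc of $H$ enters $B$.

Suppose no such set $I$ exists. Then $|B|>r$, and Hall's theorem gives $|B|$ disjoint arcs from $B$ to $A\cup C$. One of them ends in $C$, so (L1) holds, a contradiction.

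Choose a minimal such set $I$, and put $U=N_H^+(I)$. By minimality and Hall's theorem, $|U|=|I|-1$, and for every $i\in I$ there is a matching $M_i$ from $I\setminus\{i\}$ onto $U$. If a linear forest in $H$ has no arc entering $U$, then all vertices of $I$ are isolated in it. Adding any $M_i$ to it therefore gives a linear forest.

Suppose $U$ meets $C$. Take a linear forest of size $r$ in $H$, delete its arcs entering $U$, and add some $M_i$. The result has at least $r$ arcs, one of which goes from $B$ to $C$. This again gives (L1). Hence $U\subseteq A$.

Put $A'=A\setminus U$ and $B'=B\cup U$. We claim that $(A',B',C)$ is blocked.

A forest as in (L1) for the new partition, together with any $M_i$, gives (L1) for the old partition. Now suppose a path $R$ and an arc $cw$ give (L2) for the new partition. Choose $i$ so that $w\notin I\setminus\{i\}$. Then $R\cup M_i$ is a linear forest of size $r+1$ containing a path from $B$ to $C$. If it has an arc outside that path, deleting this arc gives (L1). Otherwise it is a single path with interior $A$, and $U$ consists of the first vertex of $R$. Then $w\in B$, and $cw$ is disjoint from the path, which gives (L2). This proves the claim.

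Every $x\in I$ now satisfies $N^+(x)\subseteq B'$. If $A'=\emptyset$, we are done. Otherwise $|C|>|A'|$, and $(A'\cup B',A'\cup C)$ is not deficient, by monotonicity. Apply the argument above to the converse digraph, with $C$ in the role of $B$. It moves some vertices from $A'$ to $C$, leaves $B'$ unchanged, and produces the required vertex $y$. ∎

## 4. Shrinking a deficient pair

In this section $(X,Y)$ is a deficient pair whose excess $r$ is minimum, and we assume $r\le n/100$. By reversing arcs if necessary, assume $|X|\le|Y|$. Put
$$H=D[X,Y],\qquad \ell=r-1.$$
Note that $|X|\ge r$, with equality only if $Y=V$. A *maximum forest* is a linear forest of size $\ell$ in $H$.

By the minimality of $r$, deleting a vertex from $X$ or from $Y$ gives a pair that is not deficient. Therefore:

> $(*)$ Every $x\in X$ is an end of some maximum forest, and every $y\in Y$ is a start of some maximum forest.

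Let $x$ be an end of a linear forest $F$, and let $s$ be the start of its path. An arc $xy$ can be added to $F$ unless $y$ lies in $(\operatorname{hd}(F)\cup\{s\})\setminus\{x\}$, a set of size $|F|$. For a maximum forest we thus have
$$N_H^+(x)\subseteq(\operatorname{hd}(F)\cup\{s\})\setminus\{x\}.\tag{2}$$
By $(*)$, (2) and symmetry, all in-degrees and out-degrees of $H$ are at most $\ell$.

**Lemma 8.** *One of the following holds:*

1. *there are distinct $x\in X$ and $y\in Y$ with $d_H^+(x)=d_H^-(y)=0$;*
2. *$|X|<4\ell$, and some $y\in Y\setminus X$ has $d_H^-(y)=0$.*

*Proof.* If $\ell=0$, the first alternative holds. Assume $\ell\ge1$.

We claim that every nonempty set $I$ of vertices of positive out-degree in $H$ satisfies $|I|<2|N_H^+(I)|$. Suppose $I$ is a minimal counterexample, and put $U=N_H^+(I)$. Every nonempty $U'\subseteq U$ has at least $2|U'|$ in-neighbours in $I$, since otherwise deleting these in-neighbours would leave a smaller nonempty counterexample. By Hall's theorem, we can assign two in-neighbours in $I$ to each $u\in U$, with all assigned vertices distinct.

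By $(*)$, some maximum forest has fewer than $|U|$ arcs entering $U$. Delete those arcs. Now all vertices of $I$ are ends and all vertices of $U$ are starts. For each $u\in U$ in turn, add an arc to $u$ from one of its two assigned vertices. At most one of the two choices closes a cycle, so we obtain a linear forest of size greater than $\ell$. This contradiction proves the claim.

Fix a maximum forest $F$. At most $2\ell$ vertices lie on its nontrivial paths. By (2), every other vertex has all its $H$-out-neighbours in $\operatorname{hd}(F)$. By the claim, fewer than $2\ell$ of these other vertices have positive out-degree. Hence fewer than $4\ell$ vertices have positive out-degree in $H$. By symmetry, fewer than $4\ell$ have positive in-degree.

Since $|Y|\ge n/2>8\ell$, the first alternative holds if some vertex of $X$ has out-degree zero in $H$. Otherwise $|X|<4\ell$ and the second alternative holds. ∎

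**Proposition 9.** *Suppose also that $\sigma(D)\ge n-k$. Then $D$ satisfies (a), or has a reduced blocked partition, or $k\ge3$ and $D$ satisfies (c).*

*Proof.* Assume $r>k$. Inequality (1) excludes the first alternative of Lemma 8. So $|X|<4\ell$, and (1) applied to the vertex $y$ of the second alternative gives
$$\ell-k+2\le d_H^+(x)\le\ell\qquad\text{for all }x\in X.\tag{3}$$
This is impossible for $k=1$.

**The case $k=2$.** Every $x\in X$ has out-degree exactly $\ell$ in $H$. So a linear forest in $H$ of size less than $\ell$ can be extended at any of its ends in $X$.

Fix $x\in X$ and an arc $x'y$ of $H$ with $x'\ne x$. Since $|X\setminus\{x\}|\ge\ell$, this arc extends to a maximum forest in which $x$ is an end. Equality holds in (2), so $y\in N_H^+(x)\cup\{x\}$.

Thus the set $N$ of all heads of arcs of $H$ is contained in $N_H^+(x)\cup\{x\}$ for every $x\in X$. By $(*)$, we have $|N|>\ell$. Hence $N=N_H^+(x)\cup\{x\}$ for every $x\in X$. It follows that $X\subseteq N$ and $|N|=r$, so $X=N$ and $Y=V$. No arc of $D$ leaves $X$, so $(\emptyset,X,V\setminus X)$ is a reduced blocked partition.

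**The case $k\ge3$.** If $|X|\le60k$, then $(X,V)$ gives (c) by monotonicity. Assume $|X|>60k$, so that $\ell>15k$.

*Claim. For every maximum forest $F$, all but at most $k$ vertices of $X$ have at most two $H$-out-neighbours outside $\operatorname{hd}(F)$.*

Ends of $F$ have this property by (2). Choose an end $x\in X$, which exists because $|X|>\ell$, and let $R$ be its path. By (2) and (3), $x$ dominates all but at most $k-1$ vertices of $\operatorname{hd}(F)$. It therefore suffices to consider the arcs $zz^+\in F$ for which $xz^+$ is an arc, and to show that at most one of their tails $z$ fails the property.

If $z\notin R$, replace $zz^+$ by $xz^+$. This gives a maximum forest with the same heads in which $z$ is an end. So $z$ has the property.

Suppose two such tails $z_1,z_2\in R$ fail, with $z_1$ before $z_2$. Choose distinct $y_i\in N_H^+(z_i)\setminus\operatorname{hd}(F)$, neither of which is the start of $R$. They are starts of two other paths. Replace $z_1z_1^+$ and $z_2z_2^+$ by $z_1y_1$, $z_2y_2$ and $xz_1^+$. The result is a linear forest of size $\ell+1$, a contradiction. This proves the claim.

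Fix a maximum forest $F$, and put $N=\operatorname{hd}(F)$. For $x\in X$, let $F_x$ be a maximum forest in which $x$ is an end. Since $|X|>2k$, some vertex of $X$ has the property in the claim for both $F$ and $F_x$. By (3),
$$|N\cap\operatorname{hd}(F_x)|\ge\ell-k-2.$$
The vertex $x$ dominates all but at most $k-1$ vertices of $\operatorname{hd}(F_x)$. Hence every $x\in X$ dominates at least $\ell-3k$ of the $\ell$ vertices of $N$.

In-degrees in $H$ are at most $\ell$, so $|X|(\ell-3k)\le\ell^2$. As $\ell>15k$, this gives $|X|<\ell+4k$. Consequently $\ell>56k$ and $|X|<15\ell/14$.

Let $B$ consist of the vertices of $N$ missed by fewer than $\ell/8$ vertices of $X$. Then
$$|N\setminus B|\le\frac{3k|X|}{\ell/8}<26k,\qquad\text{so}\qquad |B|>\frac{\ell}{2}+2.$$
Thus the degree hypothesis of Lemma 5 holds whenever $P\subseteq X$, $Q\subseteq B$ and $|P|=|Q|\ge|B|-1$.

The pair $(X,Y\setminus B)$ has excess $r'=r-|B|$, where $1\le r'<|B|$. It is not deficient, by the minimality of $r$. Let $F'$ be any linear forest of size $r'$ in $D[X,Y\setminus B]$. Every vertex of $B$ is a start of $F'$, and $X$ contains $|X|-r'\ge|B|$ ends. Let $P$ be any set of $|B|$ of these ends.

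Every path of $F'$ that starts in $B$ must end in $P$. Otherwise Lemma 5(1) would give a linear forest of size $r$ in $H$. This has two consequences.

- There is only one possible choice of $P$. Hence $|X|=r$ and $Y=V$.
- We have $B\subseteq X$, since a vertex of $B\setminus X$ would be a trivial path ending outside $P$.

Put $A=X\setminus B$ and $C=V\setminus X$. Then $|A|=r'$ and $(A\cup B,A\cup C)=(X,Y\setminus B)$. Since $F'$ was arbitrary, (L1) fails for $(A,B,C)$.

Suppose there is a path from some $b\in B$ to $C$ with interior $A$. Choose $b'\in B\setminus\{b\}$, and apply Lemma 5(1) to this path with $P=B\setminus\{b\}$ and $Q=B\setminus\{b'\}$. We get a linear forest in $H$ of size $(r'+1)+(|B|-1)=r$, a contradiction. So (L2) also fails.

Thus $(A,B,C)$ is blocked and $|B|,|C|>|A|$. Lemma 7 completes the proof. ∎

## 5. Proof of Theorem 1

We use the following theorem, where $\delta^0$ denotes the minimum semidegree.

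**Theorem 10** (Kühn, Osthus and Treglown [7]). *For every $\eta\in(0,1)$ there is $\tau\in(0,\eta]$ such that, for every $\nu\in(0,\tau]$, the following holds for all sufficiently large $n$. Suppose $\delta^0(D)\ge\eta n$. Suppose also that for every $S\subseteq V$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. Then $D$ is Hamiltonian.*

Take $\eta=1/40000$ and the corresponding $\tau$. Put $\gamma=\tau/200$ and $\nu=\gamma^4$. Choose $\lambda\ge\gamma^{-2}$ so that Theorem 10 applies whenever $n\ge\lambda$. Then $n\ge\lambda k$ implies $1\le k\le\gamma^2n$.

Lemma 4 gives one direction of Theorem 1. For the other, let $D$ be non-Hamiltonian with $\sigma(D)\ge n-k$. By Proposition 9, we may assume that
$$\text{no pair of excess at most }n/100\text{ is deficient.}\tag{4}$$
We shall find a reduced blocked partition.

### Case 1: $\delta^0(D)\ge\eta n$

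By Theorem 10, there is a set $X_0$ with $\tau n<|X_0|<(1-\tau)n$ that fails the expansion condition. Let $Y_1$ be the set of vertices with fewer than $\nu n$ in-neighbours in $X_0$. Then $|Y_1|>n-|X_0|-\nu n$.

At most $\gamma^2n$ vertices of $X_0$ have more than $\gamma^2n$ out-neighbours in $Y_1$. Delete them to obtain $X_1$. We have
$$|X_1|,|Y_1|\ge100\gamma n,\qquad r_1:=|X_1|+|Y_1|-n\ge-2\gamma^2n.$$

For $x\in X_1$ and $y\in Y_1$, put
$$\mu^+(x)=|V\setminus(Y_1\cup N^+(x))|,\qquad \mu^-(y)=|V\setminus(X_1\cup N^-(y))|.$$
If $x$ misses $y$, the degree condition gives
$$\mu^+(x)+\mu^-(y)+r_1\le k+2\gamma^2n\le3\gamma^2n.$$
Every $x\in X_1$ misses a vertex of $Y_1$, and every $y\in Y_1$ is missed by a vertex of $X_1$. Hence $|r_1|\le3\gamma^2n$, and all the numbers $\mu^+(x)$ and $\mu^-(y)$ are at most $5\gamma^2n$.

Call $(X_1,V\setminus Y_1)$ and $(V\setminus X_1,Y_1)$ the two *blocks*. Each vertex is on the tail side of exactly one block and on the head side of exactly one block. All four sides have at least $99\gamma n$ vertices. The total number of missing tail–head pairs within the blocks is at most
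$$5\gamma^2n(|X_1|+|Y_1|)\le9\gamma^2n^2.$$

Call a tail or head *bad* if it belongs to more than $3\gamma n$ missing pairs of its block. There are at most $3\gamma n$ bad tails and at most $3\gamma n$ bad heads. Reassign each bad tail to a block whose original head side contains at least $\eta n/2\ge100\gamma n$ of its out-neighbours. Reassign the bad heads in the same way.

Write the new blocks as $(X,V\setminus Y)$ and $(V\setminus X,Y)$. Every tail and head has at least $80\gamma n$ neighbours on the other side of its block. Those that are not bad belong to at most $6\gamma n$ missing pairs. So both blocks are $t$-dense for $t=8\gamma n$.

The excess $r$ of $(X,Y)$ satisfies $|r|\le7\gamma n$. By interchanging the blocks we may assume $r\ge0$. Then $r+2\le t\le n/100$.

We now choose a linear forest $F$.

- If $X\cup Y\ne V$, let $F$ be a linear forest of size $r$ in $D[X,Y]$. It exists by (4).
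- If $X\cup Y=V$, put $A=X\cap Y$, $B=V\setminus Y$ and $C=V\setminus X$. Then $|B|,|C|\ge10t>|A|=r$. If this partition is blocked, Lemma 7 finishes the proof. Otherwise let $F$ be given by (L1) or (L2).

In both situations some path of $F$, possibly trivial, starts outside $Y$ and ends outside $X$. Moreover, for some $j\in\{0,1\}$, the forest consists of $r+j$ arcs from $X$ to $Y$ and $j$ arcs from $V\setminus X$ to $V\setminus Y$. So the number of ends in $X$ is $|X|-r-j=n-|Y|-j$, which equals the number of starts in $V\setminus Y$.

Apply Lemma 6(1) to these ends and starts, using the first block. The ends of the resulting forest are the ends of $F$ in $V\setminus X$, and its starts are the starts of $F$ in $Y$. Lemma 6(2), applied with the second block, gives a Hamilton cycle. This is a contradiction.

### Case 2: $\delta^0(D)<\eta n$

Suppose $d^+(u)<\eta n$; the case of a small in-degree is symmetric. Then $u$ misses all but at most $\eta n+1$ vertices, and every vertex it misses has in-degree at least $n-2\eta n$. So $D$ has at most $4\eta n^2=(n/100)^2$ missing arcs. Hence at most $n/100$ vertices miss more than $n/100$ vertices, and at most $n/100$ vertices are missed by more than $n/100$ vertices.

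Put
$$X=\{v:d^+(v)<n/3\},\qquad L=\{v:d^-(v)<n/3\}.$$
Both sets have size at most $n/100$, and $(V\setminus X,V\setminus L)$ is $(n/50)$-dense. By the degree condition,
$$\text{no vertex of }X\text{ misses a vertex of }L.\tag{5}$$
Reversing all arcs if necessary, assume $|X|\ge|L|$. Then $X\ne\emptyset$.

Call a linear forest *good* if it has size at most $n/50$, no end in $X$, and no start in $L$. By Lemma 6(2), there is no good forest. Every forest constructed below has at most $|X|+1\le n/50$ arcs.

Suppose $L\not\subseteq X$. By (4), $D[X,V\setminus L]$ has a linear forest of size $|X|-|L|$. It has $|L|$ ends in $X$, and each vertex of $L\setminus X$ is a trivial path in it. By (5) and Lemma 5(1) with $Q=L$, it extends to a good forest, a contradiction. Hence $L\subseteq X$.

Put $C=V\setminus X$. Applying (4) to $(X,V)$ gives a linear forest whose set of tails is exactly $X$. Choose one with the fewest nontrivial paths. Since it is not good, one of its paths starts at a vertex $x_0\in L$. If there were another nontrivial path, we could redirect its last arc to $x_0$, by (5), and reduce the number of nontrivial paths. So there is just one nontrivial path,
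$$x_0x_1\dots x_px_{p+1},\qquad X=\{x_0,\dots,x_p\},\quad x_{p+1}\in C.$$

**Suppose $L=X$.** If $p\ge1$, then $X$ induces a complete digraph. Two disjoint arcs in opposite directions between $X$ and $C$ would extend to a good path. So $(\emptyset,X,C)$ is blocked.

If $p=0$, then $x_0$ has an in-neighbour, by (4) applied to $(V,\{x_0\})$. A path $zx_0z'$ with $z\ne z'$ would be good. Hence $N^+(x_0)=N^-(x_0)=\{x_1\}$, and $(\emptyset,\{x_0,x_1\},V\setminus\{x_0,x_1\})$ is blocked.

**Suppose $L\ne X$.** Let $x_{q+1}$ be the first vertex of the path outside $L$, so $q<p$. We use the following observation.

> Let $1\le j\le p$ with $x_j\notin L$. Let $R$ be a path with vertex set $\{x_0,\dots,x_{j-1}\}$ that starts in $L$. Then the last vertex of $R$ has no out-neighbour in $\{x_{j+1},\dots,x_p\}\cup C$.

Indeed, by (5), an out-neighbour $x_h$ with $j<h\le p$ gives the good path
$$x_j\dots x_{h-1}\,R\,x_h\dots x_{p+1},$$
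and an out-neighbour $z\in C$ gives the good path $x_j\dots x_p\,R\,z$.

Take $j=q+1$. Since $x_q$ dominates all other vertices of $L$, the observation gives $L=\{x_0,\dots,x_q\}$. As $L$ induces a complete digraph, any vertex of $L$ can be the last vertex of $R$. Therefore
$$N^+(L)\subseteq L\cup\{x_{q+1}\}.\tag{6}$$
For $q<i<p$, taking $j=i+1$ gives
$$N^+(x_i)\subseteq\{x_0,\dots,x_{i+1}\}.\tag{7}$$

Let $B=L$ if $q\ge1$, and let $B=\{x_0,x_1\}$ if $q=0$. Put $A=X\setminus B$ and $H=D[A\cup B,A\cup C]$. By (6) and (7), every path in $H$ from $B$ to $C$ has interior $A$. So (L1) fails.

Suppose (L2) holds, with a path starting at $b\in B$ and a disjoint arc entering $w\in B$. There is a path from $w$ to $b$ with vertex set $B$. For $q\ge1$ this holds because $B$ is complete. For $q=0$, (6) forces $b=x_1$ and $w=x_0$. Joining the three pieces gives a good path, a contradiction. So $(A,B,C)$ is blocked.

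Finally, (6) gives $|N_H^+(I)|<|I|$ for $I=L$. Also $|C|>|A|$, and $(A\cup B,A\cup C)$ is not deficient by (4). Lemma 7 gives a reduced blocked partition. This proves Theorem 1. ∎

**Remark.** The minimum excess of a deficient pair can equal $k$. For $k\ge2$ and large $s$, take the symmetric digraph of
$$K_s\vee\big((s+2-k)K_1\cup(k-1)K_2\big).$$
Here $n=2s+k$ and $\sigma=n-k$. The pair with $X=Y=V\setminus V(K_s)$ is deficient of excess $k$.

Suppose some pair $(X,Y)$ of excess $r<k$ were deficient. Each of the $k-1$ copies of $K_2$ is a 2-cycle whose deletion leaves a Hamiltonian digraph. The resulting spanning union of two cycles has at least $r$ arcs in $D[X,Y]$, and any $r$ of them form a linear forest unless they include the 2-cycle. So all $k-1$ of these 2-cycles lie in $D[X,Y]$. They contain a linear forest of size $k-1\ge r$, a contradiction.

## 6. Proof of Theorem 2

Members of $\mathcal E_1$ and $\mathcal E_2$ have deficient pairs of excess 1 and 2, respectively. In the other four families, $(\emptyset,B,C)$ is blocked. So all these digraphs, and their spanning subdigraphs, are non-Hamiltonian.

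Conversely, let $D$ be non-Hamiltonian. By Theorem 1, it has a blocked partition with $A=\emptyset$ or a deficient pair of excess at most 2.

**A blocked partition $(\emptyset,B,C)$.** Let $J_1$ be the set of arcs from $B$ to $C$, and $J_2$ the set of arcs from $C$ to $B$. Every arc of $J_1$ meets every arc of $J_2$. We may assume $|J_1|\le|J_2|$. If $|J_1|=0$ we get $\mathcal E_3$, and if $|J_1|=1$ we get $\mathcal E_5$.

Suppose both sets have at least two arcs. If two arcs in one set share a vertex $v$, then every arc in the other set contains $v$. The same argument then shows that every arc in both sets contains $v$, which gives $\mathcal E_4$. Otherwise each set consists of disjoint arcs. Then each has exactly two arcs, and we get $\mathcal E_6$.

**A deficient pair of excess 1.** Here $D[X,Y]$ has no arcs. By (1), the sets $X\setminus Y$ and $Y\setminus X$ cannot both be nonempty. Up to reversal, $Y\subseteq X$. Taking $T=Y$ and $S=V\setminus X$ gives $\mathcal E_1$.

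**A deficient pair of minimum excess 2.** By Section 4, $H=D[X,Y]$ has an arc, has all in-degrees and out-degrees at most 1, and has no linear forest of size 2. Its arc set is therefore a single arc or a 2-cycle, and $(*)$ excludes a single arc. Let the 2-cycle be $uvu$.

If $X=\{u,v\}$, then $Y=V$ and no arc leaves $\{u,v\}$, which gives $\mathcal E_3$. The case $Y=\{u,v\}$ is symmetric. Otherwise, (1) shows that any distinct $x\in X\setminus\{u,v\}$ and $y\in Y\setminus\{u,v\}$ satisfy $x\in Y$ and $y\in X$. Hence $X=Y$. This set has $n/2+1$ vertices and spans only the 2-cycle, which gives $\mathcal E_2$. ∎

## 7. Proof of Theorem 3

If $n<\lambda k$, use the $2^nn^{O(1)}$ dynamic programme of [5]. So assume $n\ge\lambda k$. We may also assume that $D$ is strong. We list $2^{O(k)}n^{O(1)}$ candidates that include an obstruction whenever $D$ is non-Hamiltonian.

The proof of Theorem 1 shows that a non-Hamiltonian $D$ has a deficient pair of excess at most $60k$ or a reduced blocked partition.

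**Candidate pairs.** Suppose there is a deficient pair of excess at most $60k\le n/100$. Apply Lemma 8 to one of minimum excess.

In the first alternative, $x$ misses $y$. By monotonicity,
$$(V\setminus N^-(y),\ V\setminus N^+(x))$$
is deficient. Its excess is $n-d^+(x)-d^-(y)\le k$.

In the second alternative, $X\subseteq Z:=V\setminus N^-(y)$. Any $x\in X$ misses $y$ and satisfies $d^+(x)\le\ell+n-|Y|=|X|-1<240k$. Hence $|Z|\le k+d^+(x)\le241k$, and $(Z,V)$ is deficient.

These pairs and their analogues under reversal give $O(n^2)$ candidates, each of excess $O(k)$.

**Candidate partitions.** In a reduced blocked partition with $A\ne\emptyset$, there is a non-arc $xy$ with $\{x\}\cup N^+(x)\subseteq B$ and $\{y\}\cup N^-(y)\subseteq C$. These two disjoint sets cover all but at most $k-2$ vertices. So there are at most $3^kn^2$ candidates of this kind.

Suppose $A=\emptyset$. Since $D$ is strong, there is a crossing arc in each direction. The set $W$ of endpoints of two such arcs has size at most 4 and meets every crossing arc. So $B\setminus W$ is a union of weak components of $D-W$. There are at most two such components, since otherwise vertices $x,y$ in the two smallest would have $d^+(x)+d^-(y)\le2n/3+8<n-k$. Enumerating $W$ therefore gives $O(n^4)$ candidates.

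**Testing the candidates.** Colour coding [1] decides, in deterministic time $2^{O(j)}n^{O(1)}$, whether a digraph contains a given linear forest on $j$ vertices, also when the images of some vertices are prescribed. Ignoring trivial paths, there are $2^{O(k)}$ isomorphism types of linear forests of size $O(k)$. This suffices to test a candidate pair. For (L1) and (L2) we also enumerate the endpoints of the path from $B$ to $C$, and for (L2) the arc from $C$ to $B$.

By Lemma 4, $D$ is non-Hamiltonian if and only if some candidate is deficient or blocked. The total time is $2^{O(k)}n^{O(1)}$. ∎
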